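# Voros coefficients and free energies of the hypergeometric spectral curves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaki, Koike and Takei computed the topological recursion free energies of the Gauss curve and six of its degenerations, and expressed the Voros coefficients of the corresponding quantum curves as differences of these free energies. We give a short proof of their whole theorem. Both quantities are determined by periods. For the Gauss curve we evaluate these periods by interpolation from the Chu–Vandermonde sum and Euler's beta integral. The other six curves follow by a limit.

## 1. Introduction

Each curve $y^2=\sigma(x)/p(x)^2$ in Table 1.1 is the classical limit of a hypergeometric or confluent hypergeometric equation. Two formal series are attached to it:

- the free energy $F=\sum_{g\ge0}\hbar^{2g-2}F_g$ of the Eynard–Orantin recursion [EO];
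- the Voros coefficient $V^{(j)}$ of the equation, one for each singular point $j\in J$.

| | $p$ | $\sigma(x;\lambda)$ | $J$ | $J_{\rm reg}$ | $\mathcal A$ |
|---|---|---|---|---|---|
| Gauss | $x(x-1)$ | $\lambda_\infty^2x^2-(\lambda_\infty^2+\lambda_0^2-\lambda_1^2)x+\lambda_0^2$ | $0,1,\infty$ | $0,1,\infty$ | $\lambda_0\pm\lambda_1\pm\lambda_\infty$ |
| Degenerate Gauss | $x(x-1)$ | $x(\lambda_\infty^2x+\lambda_1^2-\lambda_\infty^2)$ | $1,\infty$ | $1,\infty$ | $\lambda_\infty\pm\lambda_1$, twice each |
| Kummer | $x$ | $x^2/4+\lambda_\infty x+\lambda_0^2$ | $0,\infty$ | $0$ | $\lambda_\infty\pm\lambda_0$ |
| Legendre | $x^2-1$ | $\lambda_\infty^2(x^2-1)$ | $\infty$ | $\infty$ | $\lambda_\infty$, four times |
| Bessel | $x$ | $x/4+\lambda_0^2$ | $0$ | $0$ | none |
| Whittaker | $x$ | $x^2/4-\lambda_\infty x$ | $\infty$ | none | $\lambda_\infty$, twice |
| Weber | $1$ | $x^2/4-\lambda_\infty$ | $\infty$ | none | $\lambda_\infty$ |

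*Table 1.1. The set $J_{\rm reg}$ consists of the regular singular points in $J$. The list $\mathcal A$ consists of linear forms $\ell(\lambda)=\sum_{j\in J}\ell_j\lambda_j$ with $\ell_j=\pm1$. The Bessel curve is normalized as in [IKT2, §2.3.5].*

Iwaki, Koike and Takei [IKT2, Theorem 3.1] related the two series and computed both. Here is a sample of their result.

**Theorem 1.1** (part of Theorem 3.2). *For the Gauss curve with quantization parameters $\nu=0$,*
$$V^{(0)}=F(\lambda_0+\tfrac\hbar2,\lambda_1,\lambda_\infty)-F(\lambda_0-\tfrac\hbar2,\lambda_1,\lambda_\infty)-\frac1\hbar\frac{\partial F_0}{\partial\lambda_0},$$
$$F_g=\frac{B_{2g}}{2g(2g-2)}\Big(\sum_{\pm,\pm}(\lambda_0\pm\lambda_1\pm\lambda_\infty)^{2-2g}-\sum_{j}(2\lambda_j)^{2-2g}\Big)\qquad(g\ge2).$$

The original proof rests on the quantization theorem of [IKT1], the variational formula of [EO] and contiguity relations, and then solves difference equations. It is written out for the Gauss curve, and the other curves are left to parallel computations. Later work has interpreted the formulas through BPS structures [IK] and refined the Weber and Whittaker cases [KO]. For curves with unramified $y$, Hock [H] obtained residue formulas for $F_g$ from $x$–$y$ duality. We know of no other proof of the whole theorem.

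Our proof uses none of these tools. Put $\lambda_\infty=\lambda_0+\lambda_1+t$. As $t\to0$ the branch points of the Gauss curve merge, but an integral from $x=0$ to $x=1$ on one sheet stays holomorphic in $t$. It is therefore determined by its values at $t=(N+\text{const})\hbar$ for $N=1,2,\dots$. There the WKB solution reduces to a Jacobi polynomial, and the correlation functions are cumulants of an $N$-fold beta integral. Since $N$ is fixed, no large-$N$ analysis is needed. The sign change $\lambda_0\mapsto-\lambda_0$ then gives the integrals between the two sheets.

Several ingredients are well known:

- the passage between the recursion and loop equations [E1, EO, EGF];
- the link between the Gauss curve and the Jacobi (Penner-type) matrix model [DV, SW], and the evaluation of matrix model free energies by Selberg integrals [BMS, BG];
- expansion at fixed $N$, which underlies formal matrix integrals [E2];
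- limits of the recursion, studied in general in [BBCKS].

Explicit Voros coefficients go back to work such as [T, AT]; see [IKT2] for attributions curve by curve. Our contribution is the way these ideas are combined.

Section 2 fixes notation and reduces $F_g$ to periods. Section 3 states and proves the theorem. Two short appendices contain the computations with the beta integral and with Bernoulli polynomials.

## 2. Topological recursion and quantum curves

### 2.1. The confluent family

We call $\lambda=(\lambda_j)_{j\in J}$ *admissible* if $\ell(\lambda)\neq0$ for $\ell\in\mathcal A$ and $\lambda_j\ne0$ for $j\in J_{\rm reg}$. These are the conditions of [IKT2], and we assume them.

The compact curve $\Sigma:\ s^2=\sigma(x)$ is then a sphere. Let $z$ be a global coordinate on it, $z\mapsto\bar z$ the involution $s\mapsto-s$, and $R$ its two fixed points. Put $y=s/p$. The poles of $y\,dx$ outside $R$ are the points $\beta_{j\pm}$ over $j\in J$, labelled so that the residue is $\pm\lambda_j$. At $\beta_{\infty+}$ we have $s/x=\frac12$ for Weber and $s/x=-\frac12$ for Kummer. The latter also fixes the label when $\lambda_\infty=0$.

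Let $\gamma_j$ be a path from $\beta_{j-}$ to $\beta_{j+}$ avoiding $R$. A differential is *$R$-exact* if it is holomorphic outside $R$ and has no residues. Its integrals then depend only on the endpoints.

For $\nu\in\mathbb C^J$ put $\hat\lambda=\lambda-\hbar\nu/2$. The quantum curve is
$$\hbar^2\varphi''=Q\varphi,\qquad Q=\frac{\sigma(x;\hat\lambda)}{p^2}+\hbar^2\,\frac{3pp''-2p'^2}{8p^2}.\tag{2.1}$$
These are the equations of [IKT2, §2.3] with the first-order term removed. The gauge factor that removes it is independent of $\hbar$, so it does not affect the Voros coefficients.

For the Gauss curve, $Q\,dx^2$ is the unique quadratic differential whose only poles are double poles at $j=0,1,\infty$ with leading coefficients $\hat\lambda_j^2-\hbar^2/4$. The Möbius maps permuting these points therefore act on both the curve and the equation by permuting the pairs $(\lambda_j,\nu_j)$. We call this *the symmetry*.

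### 2.2. Correlation functions and loop equations

Put $W_{0,1}=y\,dx$ and $W_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $I=\{1,\dots,n\}$ and $2g+n\ge2$, the recursion is
$$W_{g,n+1}(z_0,z_I)=\sum_{r\in R}\operatorname*{Res}_{z=r}\frac{\int_{\bar z}^zW_{0,2}(z_0,\cdot)}{4y(z)dx(z)}\Big[W_{g-1,n+2}(z,\bar z,z_I)+{\sum}'W_{g_1,|I_1|+1}(z,z_{I_1})W_{g_2,|I_2|+1}(\bar z,z_{I_2})\Big].\tag{2.2}$$
The sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and the prime excludes factors $W_{0,1}$.

We use only two elementary properties [EO, §4]. For $2g-2+n>0$, in each variable $W_{g,n}$ is $R$-exact and odd under the involution. Also,
$$W_{0,2}(z_1,z_2)+W_{0,2}(\bar z_1,z_2)=\frac{dx_1dx_2}{(x_1-x_2)^2}.$$

Define functions on $\Sigma^n$, written as functions of the $x_i$ on a chosen sheet, by
$$w_{g,n}=\frac{W_{g,n}}{dx_1\cdots dx_n}-\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2},\qquad Y_n=\sum_{g\ge0}\hbar^{2g-2+n}w_{g,n}.$$
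For any sequence $C=(C_n)_{n\ge1}$ of functions of $n$ variables, put
$$\begin{aligned}\mathcal R_n[C]={}&p(x)\Big(C_{n+2}(x,x,x_I)+\sum_{I_1\sqcup I_2=I}C_{|I_1|+1}(x,x_{I_1})C_{|I_2|+1}(x,x_{I_2})\Big)\\&+\sum_{i\in I}\partial_{x_i}\frac{p(x)C_n(x,x_{I\setminus i})-p(x_i)C_n(x_i,x_{I\setminus i})}{x-x_i}.\end{aligned}$$

**Lemma 2.1.** *For $n\ge0$ we have $\mathcal R_n[Y]=\delta_{n,0}\,\sigma/(\hbar^2p)$.*

*Proof.* Take the coefficient of $\hbar^{2g-2+n}$. For $(g,n)=(0,0)$ the claim is $py^2=\sigma/p$. Otherwise it reads
$$2s\,w_{g,n+1}(x,x_I)=-pM-\sum_i\partial_{x_i}\frac{p(x)w_{g,n}(x,x_{I\setminus i})-p(x_i)w_{g,n}(x_i,x_{I\setminus i})}{x-x_i},\tag{2.3}$$
where $M=w_{g-1,n+2}(x,x,x_I)+\sum'w_{g_1,|I_1|+1}(x,x_{I_1})w_{g_2,|I_2|+1}(x,x_{I_2})$.

Consider the differential in $z_0$
$$\Omega=\frac{s(z_0)+s(z)}{2s(z_0)}\,\frac{dx_0}{x_0-x}.$$
It has a simple pole with residue $1$ at $z$. Its other poles are simple, lie over $\infty$, and have residues independent of $z$. Hence $W_{0,2}(z_0,z)=d_z\Omega$, which is (2.3) for $(g,n)=(0,1)$. It also follows that the kernel in (2.2) equals
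$$\frac{p(x)\,dx_0}{4s(z_0)(x_0-x)\,dx}.$$

Now let $2g+n\ge2$. By the two properties above, the bracket in (2.2) is $\rho\,dx^2\prod_i dx_i$, with
$$\rho=-M-\sum_i\frac{w_{g,n}(x,x_{I\setminus i})}{(x-x_i)^2}.$$
The bracket is invariant under $z\mapsto\bar z$, so $\rho$ is a rational function of $x$. Its finite poles lie at the branch points and at the $x_i$. The polar part at $x_i$ can be read off on the sheet of $z_i$, where $M$ is regular. If $\infty$ is not a branch point, then $\rho=O(x^{-4})$, so $p\rho\,dx/(x_0-x)$ has no residue there.

A residue at $r\in R$ is twice the corresponding residue on the $x$-line. The residue theorem therefore gives
$$2s(z_0)w_{g,n+1}(x_0,x_I)=\sum_{e\in x(R)}\operatorname*{Res}_{x=e}\frac{p\rho\,dx}{x_0-x}=p(x_0)\rho(x_0)+\sum_i\partial_{x_i}\frac{p(x_i)w_{g,n}(x_i,x_{I\setminus i})}{x_0-x_i}.$$
This is (2.3). ∎

The recursion (2.3) starts from $pw_{0,1}=s$. It involves only products, derivatives, divided differences and division by $s$. Suppose a branch of $s$ is holomorphic and nonzero on a domain $U\subset\mathbb C$. Then each $w_{g,n}$ other than $w_{0,1}$ is holomorphic on $U^n$, jointly with any parameters on which $s$ and $p$ depend holomorphically.

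### 2.3. Free energies as periods

For $g\ge2$ the free energy is defined by
$$(2-2g)F_g=\sum_{r\in R}\operatorname*{Res}_r\Phi W_{g,1},\qquad d\Phi=y\,dx.$$
The terms $F_0$ and $F_1$ are recalled in §3.2.

**Lemma 2.2.** *For $g\ge2$ we have $(2-2g)F_g=\sum_{j\in J}\lambda_j\int_{\gamma_j}W_{g,1}$.*

*Proof.* Write $W_{g,1}=d\chi$ with $\chi$ rational. Integration by parts and the residue theorem give
$$(2-2g)F_g=\sum_{j,\pm}\operatorname*{Res}_{\beta_{j\pm}}\chi\,y\,dx.$$
By (2.3) with $n=0$, the product $2y\,dx\cdot W_{g,1}$ equals the bracket in (2.2), which is holomorphic outside $R$. So $d\chi$ vanishes at $\beta_{j\pm}$ at least to the order of the pole of $y\,dx$. The residue there is thus $\pm\lambda_j\chi(\beta_{j\pm})$. ∎

## 3. Free energies and Voros coefficients

### 3.1. Voros coefficients

The Riccati equation $\hbar^2(S^2+S')=Q$ has a unique formal solution $S=\sum_{m\ge-1}\hbar^mS_m$ with $S_{-1}=y$. The Voros coefficient at $j\in J$ is
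$$V^{(j)}=\sum_{m\ge1}\hbar^mV^{(j)}_m,\qquad V^{(j)}_m=\int_{\gamma_j}S_m\,dx.$$
We check the standard fact that this is well defined for the Gauss curve. For the other curves it will follow in §3.4.

**Lemma 3.1.** *For the Gauss curve and $m\ge1$, the differential $S_m\,dx$ is $R$-exact.*

*Proof.* Poles can occur only in $R$ or over $0,1,\infty$. The series $\Theta=xS$ satisfies
$$\hbar^2(\Theta^2-\Theta+x\Theta')=x^2Q.$$
The right side is holomorphic at $0$, with value $\hat\lambda_0^2-\hbar^2/4$. Solving order by order requires division only by $xy$, which equals $\pm\lambda_0$ at $\beta_{0\pm}$. So the coefficients of $\Theta$ are holomorphic there, and
$$\Theta(\beta_{0\pm})=\tfrac12\pm\hat\lambda_0/\hbar.\tag{3.1}$$
This contains no positive power of $\hbar$, so $S_m$ is holomorphic at $\beta_{0\pm}$. The symmetry gives the same for $S_m\,dx$ over $1$ and $\infty$.

Split $S=S^{\rm ev}+S^{\rm odd}$ under the involution. The odd part of the Riccati equation gives $S^{\rm ev}=-\frac12(\log S^{\rm odd})'$. Since $S^{\rm odd}=\hbar^{-1}y\,(1+O(\hbar))$, the even part of $S_m\,dx$ is exact. An odd differential has no residue at a fixed point. ∎

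### 3.2. Main theorem

Let $B_n$ and $B_n(\cdot)$ be the Bernoulli numbers and polynomials. Define $f=\sum_{g\ge0}\hbar^{2g-2}f_g$ and $v_m$ by
$$f_0(u)=\frac{u^2}2\log u-\frac{3u^2}4,\qquad f_1(u)=-\frac{\log u}{12},\qquad f_g(u)=\frac{B_{2g}\,u^{2-2g}}{2g(2g-2)}\quad(g\ge2),$$
$$v_m(u,\mu)=\frac{B_{m+1}\big((1+\mu)/2\big)}{m(m+1)\,u^m}.$$
Put $\theta_j=1$ for $j\in J_{\rm reg}$ and $\theta_j=0$ otherwise. Following the uniform notation of [IK], set
$$\mathcal F=\sum_{g\ge0}\hbar^{2g-2}\mathcal F_g=\sum_{\ell\in\mathcal A}f(\ell(\lambda))-\sum_{j\in J}\theta_jf(2\lambda_j).$$

The terms $F_0$ and $F_1$ are not defined by the recursion. As in [IKT2], they enter the theorem through their explicit values (see also Remark 3.5):
$$F_0=\mathcal F_0+\frac{\log c}2\sum_{j}\lambda_j^2,\qquad F_1=\mathcal F_1+\text{const}.\tag{3.2}$$
The constant $c$ is a normalization, and the theorem holds for any choice of it. The statement in [IKT2] corresponds to $c=4$ for Legendre, $c=1/16$ for Bessel, and $c=1$ otherwise. (The Whittaker $F_0$ printed in [IKT2, §2.3.6] has $c=16$, whereas the difference equation stated there requires $c=1$.)

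Write $\partial_j=\partial/\partial\lambda_j$, and let $e_j$ be the $j$-th unit vector. Shifts by $\hbar$ are understood as Taylor expansions.

**Theorem 3.2** (Iwaki–Koike–Takei). *For each of the seven curves, every admissible $\lambda$, every $\nu$ and every $j\in J$, the following hold.*

*(i) The Voros coefficient is a difference of free energies:*
$$V^{(j)}=F\big(\hat\lambda+\tfrac\hbar2e_j\big)-F\big(\hat\lambda-\tfrac\hbar2e_j\big)-\frac1\hbar\partial_jF_0+\frac12\sum_{k\in J}\nu_k\,\partial_j\partial_kF_0.$$

*(ii) The free energy satisfies*
$$F(\lambda+\hbar e_j)-2F(\lambda)+F(\lambda-\hbar e_j)=\log\Big(c\prod_{\ell\in\mathcal A}\ell(\lambda)\Big)-\theta_j\log\big((2\lambda_j)^2(2\lambda_j+\hbar)(2\lambda_j-\hbar)\big).$$

*(iii) For $g\ge2$ we have $F_g=\mathcal F_g$.*

*(iv) For $m\ge1$,*
$$V^{(j)}_m=\sum_{\ell\in\mathcal A}\ell_j\,v_m(\ell(\lambda),\ell(\nu))-\theta_j\,\frac{B_{m+1}(\nu_j)+B_{m+1}(\nu_j+1)}{m(m+1)(2\lambda_j)^m}.$$

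Everything follows from one evaluation of periods.

**Proposition 3.3.** *Formula (iv) holds, and for $g\ge1$*
$$\int_{\gamma_j}W_{g,1}=\partial_j\mathcal F_g=\sum_{\ell\in\mathcal A}\ell_jf_g'(\ell(\lambda))-2\theta_jf_g'(2\lambda_j).\tag{3.3}$$

Below, $\eta$ stands for either $W_{g,1}$ with $g\ge1$ or $S_m\,dx$ with $m\ge1$. Correspondingly, $[\ell]$ stands for $f_g'(\ell(\lambda))$ or $v_m(\ell(\lambda),\ell(\nu))$. In both cases $[-\ell]=-[\ell]$; for $v_m$ this is the identity $B_n(1-\tau)=(-1)^nB_n(\tau)$.

**Lemma 3.4.** *Consider a family of the curves and equations of §2.1, each written in some affine coordinate $x$. Suppose $p$, $\sigma$, $\lambda$ and $\nu$ are holomorphic in $\varepsilon$ near $0\in\mathbb C^k$. If $\eta$ is $R$-exact for $\varepsilon\ne0$, then it is so for $\varepsilon=0$. Its integral between holomorphically moving points of $\Sigma\setminus R$ is holomorphic in $\varepsilon$.*

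*Proof.* Factor $\sigma=\sigma_1\sigma_2$, holomorphically in $\varepsilon$, into independent polynomials of degree at most one. In the coordinate $z=s/\sigma_1$ we have $R=\{0,\infty\}$.

By (2.3) or the Riccati recursion, $\eta/dz$ is holomorphic in $(z,\varepsilon)$ wherever $x$ is finite and $p\sigma\ne0$. For small $\varepsilon$ this includes the boundary of a suitable, arbitrarily large annulus about $z=0$. Inside the annulus, $\eta/dz$ equals its Cauchy integral for $\varepsilon\ne0$, and by continuity also for $\varepsilon=0$. That integral is holomorphic in $(z,\varepsilon)$, and $\oint\eta=0$ persists in the limit. ∎

### 3.3. Proof of Proposition 3.3 for the Gauss curve

Fix $\lambda_0,\lambda_1>0$ and $\nu$, and put $\lambda_\infty=\lambda_0+\lambda_1+t$. Then
$$\sigma=s_*^2+t(2\lambda_0+2\lambda_1+t)\,p,\qquad s_*=\lambda_0(x-1)+\lambda_1x.\tag{3.4}$$
Let $K$ be a small closed disc centred at the zero $\xi_*\in(0,1)$ of $s_*$, and put $U=\mathbb C\setminus K$. For small $t$ both zeros of $\sigma$ lie in $K$. So on $U$ there is a nonvanishing branch of $s$ that is holomorphic in $(x,t)$ and equals $s_*$ at $t=0$. It agrees with $s_*$ at $x=0,1$, so its sheet contains $\beta_{0+}$ and $\beta_{1+}$. We first compute
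$$H=\int_{\beta_{0+}}^{\beta_{1+}}\eta .$$

Let $\mathcal I(\phi)$ be the mean of the integrals $\int_0^1\phi\,dx$ along the upper and lower semicircles. Then $H=\mathcal I(\eta/dx)$ for small $t\neq0$, and
$$\mathcal I\Big(\frac1{x-\xi}\Big)=\log\frac{1-\xi}\xi\qquad(\xi\in K).\tag{3.5}$$

We use the following *interpolation principle*. An element of $\hbar^{-1}\mathbb C[[t,\hbar]]$ that vanishes at $t=\tau\hbar$ for infinitely many $\tau$ is zero. Indeed, each of its homogeneous components gives a polynomial in $\tau$.

#### 3.3.1. The WKB series and the Jacobi polynomial

Put $a=2\hat\lambda_0/\hbar$, $b=2\hat\lambda_1/\hbar$ and
$$T=S-\frac{a+1}{2x}-\frac{b+1}{2(x-1)}.$$
By the argument for (3.1) and its analogue at $x=1$, the coefficients of $T$ are holomorphic for $x\in U$ and small $t$, including $t=0$.

For an integer $N\ge1$ substitute $t=\big(N+\frac12(1+\nu_\infty-\nu_0-\nu_1)\big)\hbar$. This means $\hat\lambda_\infty=\hat\lambda_0+\hat\lambda_1+(N+\frac12)\hbar$. Equation (2.1) is Fuchsian with local behaviours $x^{(1\pm a)/2}$ at $0$, $(x-1)^{(1\pm b)/2}$ at $1$ and $x^{1/2\pm\hat\lambda_\infty/\hbar}$ at $\infty$. It therefore has the solution
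$$x^{(a+1)/2}(x-1)^{(b+1)/2}P(x),\qquad P(x)={}_2F_1(-N,N+a+b+1;a+1;x).$$
The coefficients of the polynomial $P$ are holomorphic at $\hbar=0$, where $P=(1-x/\xi_*)^N$. So its zeros $\xi_k$ lie in $K$ for small $\hbar$. A formal Riccati solution is determined by its leading term, hence $T=P'/P$.

By (3.5) and the Chu–Vandermonde sum ${}_2F_1(-N,\beta;\gamma;1)=(\gamma-\beta)_N/(\gamma)_N$,
$$\mathcal I(T)=\sum_k\log\frac{1-\xi_k}{\xi_k}=\log\frac{(-1)^NP(1)}{P(0)}=\sum_{k=1}^N\log\frac{2\hat\lambda_1+k\hbar}{2\hat\lambda_0+k\hbar}.$$
Put $L(u)=f(u+\frac\hbar2)-f(u-\frac\hbar2)$. By (B.1) the sum telescopes:
$$\mathcal I(T)=L(\hat\lambda_\infty-\hat\lambda_0+\hat\lambda_1)-L(\hat\lambda_\infty+\hat\lambda_0-\hat\lambda_1)+L(2\hat\lambda_0+\tfrac\hbar2)-L(2\hat\lambda_1+\tfrac\hbar2).$$
By interpolation this holds with $t$ an independent variable. Taking the coefficient of $\hbar^m$ with (B.2), we obtain for $\eta=S_m\,dx$
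$$H=[\lambda_\infty-\lambda_0+\lambda_1]-[\lambda_\infty+\lambda_0-\lambda_1]+h(\lambda_0,\nu_0)-h(\lambda_1,\nu_1),\tag{3.6}$$
where $h(u,\mu)=v_m(2u,2\mu-1)$.

#### 3.3.2. The correlation functions and the beta integral

Substitute $t=N\hbar$ in $\tilde C_n=Y_n-\delta_{n,1}s_*/(\hbar p)$. The function $(s-s_*)/p$ is holomorphic on $U$ and vanishes at $t=0$. So each $\tilde C_n$ is a power series in $\hbar$ with coefficients holomorphic on $U^n$.

Since $s_*$ is linear, it drops out of the derivative terms of $\mathcal R_n$. Lemma 2.1 and (3.4) thus show that $\tilde C$ solves
$$2s_*(x)\,C_{n+1}(x,x_I)+\hbar\,\mathcal R_n[C]=\delta_{n,0}\,N(2\lambda_0+2\lambda_1+N\hbar).\tag{3.7}$$

Now let $\hbar>0$, $a=2\lambda_0/\hbar$ and $b=2\lambda_1/\hbar$. Let $\langle\cdot\rangle$ be the expectation on $(K\cap\mathbb R)^N$ for the probability density proportional to
$$\prod_{k<l}(\xi_k-\xi_l)^2\prod_k\xi_k^a(1-\xi_k)^b.\tag{3.8}$$
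Put $G(x)=\sum_k(x-\xi_k)^{-1}$, and let $C_n$ be the joint cumulant of $G(x_1),\dots,G(x_n)$. By Lemma A.1, $C$ solves (3.7) up to $O(\hbar^\infty)$.

We claim that $C_n\sim\tilde C_n$ as $\hbar\to0$, locally uniformly on $U^n$. They agree up to $O(\hbar^0)$, because $N$ is fixed and $G$ is locally bounded. Suppose they agree up to $O(\hbar^k)$ for all $n$. By Cauchy's estimates, so do $\mathcal R_n[C]$ and $\mathcal R_n[\tilde C]$. Since $s_*\ne0$ on $U$, equation (3.7) gives agreement up to $O(\hbar^{k+1})$. This proves the claim.

Let $\psi=\Gamma'/\Gamma$. Applying (3.5), Lemma A.2 and (B.3) in turn gives
$$\begin{aligned}\mathcal I(C_1)=\Big\langle\sum_k\log\frac{1-\xi_k}{\xi_k}\Big\rangle&\sim\sum_{k=1}^N\big(\psi(b+k)-\psi(a+k)\big)\\&\sim\hbar\big(f'(2\lambda_1+t)-f'(2\lambda_0+t)+f'(2\lambda_0)-f'(2\lambda_1)\big)\Big|_{t=N\hbar}.\end{aligned}$$
By interpolation, $\mathcal I\big(Y_1-s_*/(\hbar p)\big)$ equals the last expression with $t$ an independent variable. The coefficient of $\hbar^{2g-1}$ is (3.6) for $\eta=W_{g,1}$, now with $h(u,\mu)=f_g'(2u)$.

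#### 3.3.3. Changing the sheet

By Lemma 3.4, $H$ is holomorphic on the connected set of all $(\lambda,\nu)$ with $\lambda$ admissible. Hence (3.6) holds on all of this set.

The substitution $\iota:(\lambda_0,\nu_0)\mapsto(-\lambda_0,-\nu_0)$ changes neither the curve nor the equation. It only exchanges the labels $\beta_{0\pm}$. Using $[-\ell]=-[\ell]$, we get
$$\int_{\gamma_0}\eta=H\circ\iota-H=\sum_{\pm,\pm}[\lambda_0\pm\lambda_1\pm\lambda_\infty]+h(-\lambda_0,-\nu_0)-h(\lambda_0,\nu_0).$$
For $W_{g,1}$ the last two terms give $-2f_g'(2\lambda_0)$. For $S_m\,dx$ they give $-v_m(2\lambda_0,2\nu_0+1)-v_m(2\lambda_0,2\nu_0-1)$. This proves (3.3) and (iv) for $j=0$, and the symmetry gives $j=1,\infty$. ∎

### 3.4. Proof of Proposition 3.3 for the other curves

Each row of Table 3.1 starts from a curve already treated, with coordinate $X$ and parameters $\lambda'$. The indicated substitution turns its quadratic differential $y^2dX^2$ into $\sigma_\varepsilon\,dx^2/p_\varepsilon^2$. At $\varepsilon=0$ this is the new curve $(p,\sigma)$.

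| New curve | From | $X$ | $\lambda'$, in the order of Table 1.1 | $p_\varepsilon$ | $\sigma_\varepsilon-\sigma$ |
|---|---|---|---|---|---|
| Deg. Gauss | Gauss | $x$ | $(\varepsilon,\lambda_1,\lambda_\infty)$ | $p$ | $\varepsilon^2(1-x)$ |
| Legendre | Deg. Gauss | $(x+1)/2$ | $(\varepsilon,\lambda_\infty)$ | $p$ | $2\varepsilon^2(x+1)$ |
| Kummer | Gauss | $\varepsilon x$ | $(\lambda_0,\lambda_\infty+\frac1{2\varepsilon},\frac1{2\varepsilon})$ | $x(1-\varepsilon x)$ | $\varepsilon(\lambda_\infty^2-\lambda_0^2)x$ |
| Whittaker | Kummer | $-x$ | $(\varepsilon,\lambda_\infty)$ | $p$ | $\varepsilon^2$ |
| Bessel | Kummer | $\varepsilon x$ | $(\lambda_0,\frac1{4\varepsilon})$ | $p$ | $\varepsilon^2x^2/4$ |
| Weber | Kummer | $(1+\varepsilon x)/\varepsilon^2$ | $(\lambda_\infty-\frac1{2\varepsilon^2},-\frac1{2\varepsilon^2})$ | $1+\varepsilon x$ | $\varepsilon^2\lambda_\infty^2$ |

*Table 3.1. The six limits. If $\lambda$ is admissible, so is $\lambda'$ for small $\varepsilon\ne0$.*

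Each $\lambda_j$ occurs in exactly one entry $\lambda'_{j'}$. Put $\nu'_{j'}=\nu_j$, and set the remaining entry of $\nu'$ to zero. The old equation then becomes (2.1) for $(p_\varepsilon,\sigma_\varepsilon)$.

The points $\beta'_{j'\pm}$ move holomorphically and reach $\beta_{j\pm}$ at $\varepsilon=0$. When they stay over $x=j$, this follows from continuity of the residue. They move only in two cases:

- for Kummer, $\beta'_{1+}$ has $(1/x,\,s/x)=(\varepsilon,\,-\frac12-\varepsilon\lambda_\infty)$;
- for Weber, $\beta'_{0+}$ has $(1/x,\,s/x)=(-\varepsilon,\,\frac12-\varepsilon^2\lambda_\infty)$.

In both cases the limit is $\beta_{\infty+}$. By Lemma 3.4, $\eta$ is $R$-exact on the new curve, and its integral over $\gamma_j$ is the limit of the old integral over $\gamma_{j'}$.

The right sides of (3.3) and (iv) converge as well. Terms whose argument tends to infinity tend to zero. By inspection of the table, the remaining forms $\ell(\lambda')$ tend, up to sign, to the new list $\mathcal A$ with its multiplicities. The sign is irrelevant, because $\ell_j[\ell]$ is even in $\ell$. The term with argument $2\lambda'_{j'}$ disappears in the two cases above, where $\theta_j=0$, and is otherwise unchanged. ∎

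It matters here that we take limits of periods. The free energies themselves diverge in the first, second and fourth rows.

### 3.5. Proof of the main theorem

Part (iv) is contained in Proposition 3.3.

*Part (iii).* By Lemma 2.2, (3.3) and Euler's identity for homogeneous functions,
$$(2-2g)F_g=\sum_j\lambda_j\partial_j\mathcal F_g=(2-2g)\mathcal F_g.$$
So $F$ differs from $\mathcal F$ only by the terms shown in (3.2).

*Part (ii).* Since $\ell_j=\pm1$, formula (B.1) shows that $f(\ell(\lambda))$ contributes $\log\ell(\lambda)$ to the second difference. For $u=2\lambda_j$, the same formula gives
$$f(u+2\hbar)-2f(u)+f(u-2\hbar)=\log(u+\hbar)+2\log u+\log(u-\hbar).$$
The quadratic term in (3.2) contributes $\log c$.

*Part (i).* We have
$$\mathcal F(\hat\lambda+\tfrac\hbar2e_j)-\mathcal F(\hat\lambda-\tfrac\hbar2e_j)=\sum_{\ell\in\mathcal A}\ell_jL(\ell(\hat\lambda))-\theta_j\Big(L(2\hat\lambda_j+\tfrac\hbar2)+L(2\hat\lambda_j-\tfrac\hbar2)\Big).$$
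By (B.2) and (iv), the terms with positive powers of $\hbar$ sum to $V^{(j)}$. Replacing $\mathcal F$ by $F$ does not change these terms. By Taylor's formula, the remaining terms are then $\hbar^{-1}\partial_jF_0-\frac12\sum_k\nu_k\partial_j\partial_kF_0$. ∎

**Remark 3.5.** The proof also recovers the values (3.2). The usual relations
$$\partial_jF_1=\int_{\gamma_j}W_{1,1},\qquad\partial_j\partial_k\partial_lF_0=\int_{\gamma_j}\partial_k\partial_ly\,dx$$
determine $F_1$ up to a constant and $F_0$ up to a quadratic polynomial. The first holds for $\mathcal F_1$ by (3.3). The second, for $\mathcal F_0$, is the part of (iv) with $m=1$ that is quadratic in $\nu$. Indeed, the quadratic part of $S_1$ is $\frac18\sum\nu_k\nu_l\partial_k\partial_ly$, and that of $v_1(u,\mu)$ is $\frac18\mu^2f_0'''(u)$.

## 4. Conclusion

All four statements, for all seven curves, come from the single formula (3.6). The argument works because the loop equations close with no unknown terms, and because a sign change of the parameters exchanges the sheets over a singular point. With four or more regular singular points, accessory parameters enter the loop equations, and the proof does not apply as it stands.

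## Appendix A. The $N$-fold beta integral

The function $\xi^{\lambda_0}(1-\xi)^{\lambda_1}$ has its only maximum on $[0,1]$ at $\xi_*$. So for fixed $N$, the normalized density (3.8) is uniformly exponentially small on $[0,1]^N$ outside any neighbourhood of $(\xi_*,\dots,\xi_*)$. Up to $O(\hbar^\infty)$, we may therefore drop boundary terms, and extend expectations of integrable functions to $[0,1]^N$.

**Lemma A.1.** *The cumulants $C_n$ satisfy (3.7) up to $O(\hbar^\infty)$, locally uniformly on $U^{n+1}$.*

*Proof.* Consider the vector field $D=\sum_kq(\xi_k)\partial_{\xi_k}$, where
$$q(\xi)=\frac{p(\xi)}{x-\xi}=\frac{p(x)}{x-\xi}-(x+\xi-1).$$
Its divergence with respect to (3.8) is
$$\sum_{k,l}\frac{q(\xi_k)-q(\xi_l)}{\xi_k-\xi_l}+\frac2\hbar\sum_k\frac{s_*(\xi_k)}{x-\xi_k}=p(x)G(x)^2-N^2+\frac2\hbar\big(s_*(x)G(x)-N(\lambda_0+\lambda_1)\big),$$
where the terms with $k=l$ mean $q'(\xi_k)$. By partial fractions,
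$$DG(x_i)=\partial_{x_i}\frac{p(x)G(x)-p(x_i)G(x_i)}{x-x_i}.$$
Put $E=\exp\sum_i\alpha_iG(x_i)$. Integration by parts gives $\langle E\operatorname{div}D+DE\rangle=O(\hbar^\infty)$. Multiply by $\hbar/\langle E\rangle$ and apply $\partial_{\alpha_1}\cdots\partial_{\alpha_n}$ at $\alpha=0$. For the measure tilted by $E$, the mean of $G(x)^2$ is $C_2(x,x)+C_1(x)^2$, and each $\partial_{\alpha_i}$ adds the argument $x_i$ to a cumulant. The result is (3.7). ∎

**Lemma A.2.** *We have*
$$\Big\langle\sum_k\log\frac{1-\xi_k}{\xi_k}\Big\rangle=\sum_{k=1}^N\big(\psi(b+k)-\psi(a+k)\big)+O(\hbar^\infty).$$

*Proof.* Up to $O(\hbar^\infty)$, the left side is $(\partial_b-\partial_a)\log Z$, where $Z$ is the integral of (3.8) over $[0,1]^N$. Write the squared Vandermonde determinant as $\pm\det(\xi_k^{i-1})\det((1-\xi_k)^{j-1})$. Expanding both determinants (Andréief's identity) and using Euler's beta integral gives
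$$Z=\pm N!\,\prod_{k=1}^N\Gamma(a+k)\Gamma(b+k)\cdot\det\Big(\frac1{\Gamma(a+b+i+j)}\Big)_{i,j=1}^N.$$
The last determinant depends only on $a+b$, so $\partial_b-\partial_a$ annihilates it. ∎

## Appendix B. Bernoulli polynomials

The Bernoulli polynomials are defined by $we^{\tau w}/(e^w-1)=\sum_nB_n(\tau)w^n/n!$, and $B_n=B_n(0)$. It follows that
$$\Big(\frac w{2\sinh(w/2)}\Big)^2=\sum_{g\ge0}(1-2g)B_{2g}\frac{w^{2g}}{(2g)!},\qquad\frac{we^{-\mu w/2}}{2\sinh(w/2)}=\sum_{n\ge0}B_n\Big(\frac{1+\mu}2\Big)\frac{(-w)^n}{n!}.$$
Take $w=\hbar\partial_u$, and note that $f_0''=\log u$. The first series applied to $\hbar^{-2}f_0$ is $f$. Hence
$$f(u+\hbar)-2f(u)+f(u-\hbar)=L(u+\tfrac\hbar2)-L(u-\tfrac\hbar2)=\log u.\tag{B.1}$$
The second series applied to $\hbar^{-1}f_0'$ is then $L(u-\hbar\mu/2)$, so
$$L\big(u-\tfrac{\hbar\mu}2\big)=\frac{u\log u-u}\hbar-\frac\mu2\log u+\sum_{m\ge1}\hbar^mv_m(u,\mu).\tag{B.2}$$

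Finally, Stirling's series is $\psi(\zeta+\frac12)\sim\log\zeta-\sum_{n\ge2}B_n(\frac12)/(n\zeta^n)$ as $\zeta\to+\infty$. By (B.2) it says that $\psi(u/\hbar+\frac12)+\log\hbar\sim\hbar L'(u)$, locally uniformly for $u>0$. Telescoping gives
$$\sum_{k=1}^N\psi\Big(\frac u\hbar+k\Big)+N\log\hbar\sim\hbar\big(f'(u+N\hbar)-f'(u)\big).\tag{B.3}$$
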